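\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HI}{H^\infty}
\newcommand{\Ha}{\mathcal{H}^\alpha}
\DeclareMathOperator{\diam}{diam}
\let\Re=\relax \DeclareMathOperator{\Re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A Short Proof of the $R$-Bound for Poisson Estimates]{A Short Proof of the $R$-Bound for Semigroups with Poisson Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kriegler's H\"ormander calculus for operators with Poisson kernel estimates rests on an $R$-bound for the semigroup at the complex times $e^{i\theta}2^jt$, $j\in\Z$.
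We derive this bound from the scalar Hardy--Littlewood maximal theorem and a telescoping sum.
Only the size of the kernel is used, so the semigroup law, analyticity and the $L^2$ hypothesis can be dropped.
The exponent of the logarithmic factor improves from $2$ to $|\frac12-\frac1p|$ in dimension $d>1$, and to $1+|\frac12-\frac1p|$ in dimension one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By H\"ormander's theorem \cite{Ho}, the operator $f(-\Delta)$ is bounded on $L^p(\R^d)$, $1<p<\infty$, when the dilates of $f$ have, locally and uniformly, more than $\frac d2$ derivatives in $L^2$.
Extensions to other operators $A$ usually start from self-adjointness and Gaussian bounds for the heat kernel, see \cite{DuOS}.
Kriegler \cite{Kr} showed that one can work instead with a bounded $\HI$ calculus on $L^2$ and the Poisson estimate
\begin{equation}\label{eq:poisson}
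|k_z(x,y)|\le \frac{C(\cos\arg z)^{-\beta}}{\mu(B(x,|z|))}\,
\Bigl|1+\frac{\rho(x,y)^2}{z^2}\Bigr|^{-\frac{d+1}2}
\qquad(\Re z>0,\ x,y\in\Omega)
\end{equation}
for the kernel of $\exp(-zA)$.
Here $C,\beta\ge0$, and $(\Omega,\mu,\rho)$ is a metric measure space in which balls and annuli have $d$-dimensional size.
His main theorem \cite[Theorem 3.2]{Kr} states that, under an additional norm bound on $L^2$, one has on every $L^p(\Omega)$, $1<p<\infty$,
\begin{equation}\label{eq:original}
R\bigl(\exp(-e^{i\theta}2^jtA):j\in\Z\bigr)\lesssim
(\cos\theta)^{-\frac{d-1}2-\beta}\,(1+|\log\cos\theta|)^2 .
\end{equation}
The multiplier theorem then follows from general results on functional calculus.

The difficulty in \eqref{eq:original} is the power of $\cos\theta$.
The right side of \eqref{eq:poisson} peaks on an annulus of radius $|z|$ and relative width $\cos\theta$, and passing to a radially decreasing majorant costs up to a full factor $(\cos\theta)^{-1}$.
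The proof in \cite{Kr} uses a vector-valued form of the singular integral theorem of Duong and McIntosh \cite{DuMc}.
To verify its hypothesis, the differences $k_{z+t}-k_z$ are estimated by Cauchy's formula in fifteen cases, and the resulting bounds are then compared across scales and integrated.

The proof given here involves no singular integrals, kernel differences or interpolation.
Let $2^{-N}\cong\cos\theta$, and let $P_j$ be the positive operator that dominates $(\cos\theta)^\beta\exp(-e^{i\theta}2^jtA)$ by \eqref{eq:poisson}.
Let $\Lambda$ bound the mass of its kernel.
Write $Mw$ for the Hardy--Littlewood maximal function of $w\ge0$, and $m_j$ for the same supremum restricted to radii at least $2^jt$.
The kernel of $P_j$ is essentially constant at scale $2^{j-N}t$, and this gives
\[
P_jw\lesssim \Lambda\,Mw+P_j(m_{j-N}-m_j).
\]
The functions $m_{j-N}-m_j$ are nonnegative and their sum is at most $N\,Mw$.
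This controls $\sup_jP_jw$, and the $R$-bound follows by duality.

The closest earlier work besides \cite{Kr} is \cite[Theorem 5.1]{KrWave}.
It treats the Poisson semigroup on $\R^d$, with an arbitrarily small power in place of the logarithm.
That argument already passes to the modulus of the kernel, and then applies the maximal estimates of Calder\'on--Zygmund type in \cite[Chapter II]{St}.
Our maximal inequality, Lemma \ref{lem:max}, is an analogue of the logarithmic bounds for shifted maximal functions \cite{St,Mu,Pa}, and is close in spirit to the localization principle of Naor and Tao \cite{NaTa}, see also \cite{CrSo}.
Summing the increments of a running maximum is an idea familiar from Davis's martingale decomposition \cite{Da}.
The duality step is that of Fefferman and Stein \cite{FeSt}.
Our contribution is the pointwise inequality above and the proof of \eqref{eq:original} that it yields.

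Section \ref{sec:prelim} fixes the setting.
Section \ref{sec:main} deduces the main theorem from two lemmas and records the H\"ormander calculus as a corollary.
Examples follow in Section \ref{sec:examples}, and the lemmas are proved in Section \ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

Let $1<p<\infty$.
By Khintchine's inequality, the $R$-bound $R(\tau)$ of a set $\tau$ of operators on $L^p$ is equivalent, with constants depending only on $p$, to the least $C$ such that
\[
\Bigl\|\Bigl(\sum_{k=1}^n|S_kf_k|^2\Bigr)^{\frac12}\Bigr\|_p
\le C\,\Bigl\|\Bigl(\sum_{k=1}^n|f_k|^2\Bigr)^{\frac12}\Bigr\|_p
\]
for all $n$, all $S_1,\dots,S_n\in\tau$ and all $f_1,\dots,f_n\in L^p$.

We work on the same spaces as \cite{Kr}.
Thus $(\Omega,\rho)$ is a metric space with a Borel measure $\mu$ and open balls $B(x,r)$, and for some $d>0$,
\begin{equation}\label{eq:balls}
\mu(B(x,r))\cong V(r):=
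\begin{cases} r^d&\text{if }\diam\Omega=\infty,\\ \min(r^d,1)&\text{if }\diam\Omega<\infty.\end{cases}
\end{equation}
Moreover, for $0<r<R$,
\begin{equation}\label{eq:annuli}
\mu(B(x,R)\setminus B(x,r))\lesssim
\begin{cases} R^d-r^d&\text{if }\diam\Omega=\infty,\\ (R-r)\min(R^{d-1},1)&\text{if }\diam\Omega<\infty,\ r>\frac R2.\end{cases}
\end{equation}
Note that $V(\lambda r)\le\lambda^dV(r)$ for $\lambda\ge1$.
We use \eqref{eq:annuli} only in the form
\begin{equation}\label{eq:shell}
\mu\{y:|\rho(x,y)-r|<\delta r\}\lesssim\delta\,V(r)\qquad(x\in\Omega,\ r>0,\ 0<\delta\le2).
\end{equation}
For $\delta\ge\frac14$ this holds because the set lies in $B(x,3r)$.
For $\delta<\frac14$, either case of \eqref{eq:annuli} gives the bound $\delta r^d$.
This suffices, since the set is empty unless $r\le2\diam\Omega$, and then $r^d\lesssim V(r)$.

Necessarily $d\ge1$.
Indeed, by \eqref{eq:balls} there are two points at a distance $r=\rho(x,y)>0$.
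The set in \eqref{eq:shell} contains $B(y,\delta r)$, so that $\delta^d=O(\delta)$ as $\delta\to0$.

Since $\mu$ is doubling, the Hardy--Littlewood maximal theorem \cite[Chapter III]{CoWe} holds on $\Omega$:
\begin{equation}\label{eq:HL}
\|Mw\|_q\lesssim\|w\|_q\quad(1<q\le\infty),\qquad
Mw(x)=\sup_{s>0}\frac1{V(s)}\int_{B(x,s)}|w|\,d\mu .
\end{equation}

The rest of this section is needed only for Corollary \ref{cor:calculus}, and plays no part in the main theorem.
Let $\Sigma_\omega=\{z\neq0:|\arg z|<\omega\}$.
Sectorial operators and the $\HI$ and H\"ormander calculi are understood as in \cite[Section 2]{Kr}.
For $\alpha>\frac12$, the H\"ormander class $\Ha$ is normed by $|f(0)|+\sup_{s>0}\|\phi f(s\,\cdot)\|_{W^\alpha_2(\R)}$, with a fixed nonzero $\phi\in C_c^\infty(0,\infty)$.
We quote the two general results from which \cite{Kr} also obtains the calculus.

\begin{prop}[{\cite[Lemma 4.72 and Proposition 4.79]{KrTh}, see also \cite{KrWe}}]\label{prop:calculus}
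Let $A$ be $\omega$-sectorial on $L^p(\Omega)$ for all $\omega>0$, with a bounded $\HI$ calculus.
Suppose that for some $\gamma>0$,
\[R(\exp(-e^{i\theta}2^jtA):j\in\Z)\lesssim(\cos\theta)^{-\gamma}\qquad(t>0,\ |\theta|<\tfrac\pi2).\]
Then $A$ has an $R$-bounded $\Ha$ calculus for each $\alpha>\gamma+\frac12$.
\end{prop}

In these references $A$ has dense range.
In general one decomposes $L^p(\Omega)$ into $\ker A$ and the closure of the range, and sets $f(A)=f(0)$ on $\ker A$.

\begin{prop}[{\cite[Theorem 3.1]{DuRo}}]\label{prop:DR}
Let $\exp(-zA)$, $\Re z>0$, be an analytic semigroup on $L^2(\Omega)$ whose kernels satisfy, for each $\omega<\frac\pi2$,
\[|k_z(x,y)|\le C_\omega V(|z|)^{-1}(1+\rho(x,y)/|z|)^{-d-1}\qquad(z\in\Sigma_\omega).\]
If $A$ has a bounded $\HI$ calculus on $L^2(\Omega)$, then on $L^p(\Omega)$, $1<p<\infty$, it is $\omega$-sectorial and has a bounded $\HI(\Sigma_\omega)$ calculus for every $\omega\in(0,\pi)$.
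\end{prop}

\section{The Main Theorem}\label{sec:main}

From now on, implied constants depend only on $\Omega$, on the Lebesgue exponent and on the constant $C$ in \eqref{eq:poisson}.

\begin{thm}\label{thm:main}
Let $(\Omega,\mu,\rho)$ satisfy \eqref{eq:balls} and \eqref{eq:annuli}.
Let $T_z$, $\Re z>0$, be integral operators whose kernels satisfy \eqref{eq:poisson}, and let $1<p<\infty$.
Then on $L^p(\Omega)$, for all $t>0$ and $|\theta|<\frac\pi2$,
\[
R\bigl(T_{e^{i\theta}2^jt}:j\in\Z\bigr)\lesssim(\cos\theta)^{-\frac{d-1}2-\beta}\,(1+|\log\cos\theta|)^{\kappa},
\]
where $\kappa=|\frac12-\frac1p|$ if $d>1$, and $\kappa=1+|\frac12-\frac1p|$ if $d=1$.
\end{thm}

Since $\kappa<2$, the choice $T_z=\exp(-zA)$ gives \eqref{eq:original}, that is, \cite[Theorem 3.2]{Kr} in full.

The proof uses two lemmas about a positive model operator.
For an integer $N\ge1$ and $r>0$, put $\varepsilon=2^{-N}$ and
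\begin{gather*}
K_r(x,y)=\frac1{V(r)}\Bigl(\varepsilon+\Bigl|1-\frac{\rho(x,y)^2}{r^2}\Bigr|\Bigr)^{-\frac{d+1}2},\\
P_rw(x)=\int_\Omega K_r(x,y)w(y)\,d\mu(y),\qquad
\Lambda=\sum_{n=0}^N2^{n\frac{d-1}2}.
\end{gather*}
The kernel $K_r$ is symmetric.
The constants in both lemmas are independent of $N$, $r$ and $t$.

\begin{lem}\label{lem:single}
For $r>0$, $x\in\Omega$ and measurable $w\ge0$,
\begin{enumerate}
\item $\int_{\Omega\setminus B(x,2r)}K_r(x,y)w(y)\,d\mu(y)\lesssim Mw(x)$;
\item $P_r1(x)\lesssim\Lambda$, and $\|P_rw\|_q\lesssim\Lambda\|w\|_q$ for $1\le q\le\infty$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:max}
For $t>0$, $1<q\le\infty$ and $0\le w\in L^q(\Omega)$,
\[
\Bigl\|\sup_{j\in\Z}P_{2^jt}w\Bigr\|_q\lesssim\Lambda N^{\frac1q}\|w\|_q .
\]
\end{lem}

Both are proved in Section \ref{sec:lemmas}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be the least positive integer with $2^{-N}\le\cos\theta$.
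Then $\varepsilon\cong\cos\theta$ and $N\lesssim1+|\log\cos\theta|$.
For $u\ge0$, taking the real part and using the triangle inequality give, respectively,
\begin{equation}\label{eq:elementary}
|1+u^2e^{-2i\theta}|=|e^{i\theta}+u^2e^{-i\theta}|\ge(1+u^2)\cos\theta,
\qquad |1+u^2e^{-2i\theta}|\ge|1-u^2| .
\end{equation}
Hence $\varepsilon+|1-u^2|\le2|1+u^2e^{-2i\theta}|$, and \eqref{eq:poisson} implies
\begin{equation}\label{eq:domination}
|T_{e^{i\theta}r}f|\lesssim(\cos\theta)^{-\beta}P_r|f|\qquad(r>0).
\end{equation}
We have $\Lambda\cong(\cos\theta)^{-\frac{d-1}2}$ if $d>1$, and $\Lambda=N+1$ if $d=1$.
So it is enough to prove that, for any $r_1,\dots,r_n\in\{2^jt:j\in\Z\}$,
\begin{equation}\label{eq:square}
\Bigl\|\Bigl(\sum_k|P_{r_k}f_k|^2\Bigr)^{\frac12}\Bigr\|_p
\lesssim\Lambda N^{|\frac12-\frac1p|}\Bigl\|\Bigl(\sum_k|f_k|^2\Bigr)^{\frac12}\Bigr\|_p .
\end{equation}

The kernels are symmetric, so by duality we may assume $p\ge2$.
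Let $q\in(1,\infty]$ be the exponent conjugate to $\frac p2$, and let $w\ge0$ with $\|w\|_q\le1$.
By the Cauchy--Schwarz inequality and Lemma \ref{lem:single}(2), $|P_rf|^2\lesssim\Lambda P_r(|f|^2)$.
Symmetry, H\"older's inequality and Lemma \ref{lem:max} then give
\[
\int_\Omega\sum_k|P_{r_k}f_k|^2\,w\,d\mu
\lesssim\Lambda\int_\Omega\sum_k|f_k|^2\,P_{r_k}w\,d\mu
\lesssim\Lambda^2N^{\frac1q}\Bigl\|\sum_k|f_k|^2\Bigr\|_{\frac p2}.
\]
Take the supremum over $w$ and then the square root.
As $\frac1{2q}=\frac12-\frac1p$, this is \eqref{eq:square}.
\end{proof}

\begin{rem}\label{rem:matrix}
The operators $T_z$ enter only through \eqref{eq:domination}.
The same proof therefore applies on $L^p(\Omega;\C^m)$ to matrix-valued kernels whose norms satisfy \eqref{eq:poisson}.
\end{rem}

\begin{cor}\label{cor:calculus}
Let $(\Omega,\mu,\rho)$ satisfy \eqref{eq:balls} and \eqref{eq:annuli}.
Let $\exp(-zA)$, $\Re z>0$, be an analytic semigroup on $L^2(\Omega)$ whose kernels satisfy \eqref{eq:poisson}, and let $A$ have a bounded $\HI$ calculus on $L^2(\Omega)$.
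Then $A$ has an $R$-bounded $\Ha$ calculus on $L^p(\Omega)$ for all $1<p<\infty$ and $\alpha>\frac d2+\beta$.
\end{cor}

\begin{proof}
The first inequality in \eqref{eq:elementary} shows that Proposition \ref{prop:DR} applies.
By Theorem \ref{thm:main}, Proposition \ref{prop:calculus} then applies with any $\gamma>\frac{d-1}2+\beta$.
\end{proof}

The order $\frac d2+\beta$ is the one announced in the introduction of \cite{Kr} and used in its examples.
The summand $\beta$ is omitted in the statement of \cite[Corollary 3.6]{Kr}, but is present in what its proof gives.

\section{Examples}\label{sec:examples}

\subsection*{The Poisson semigroup}
For $A=(-\Delta)^{\frac12}$ on $\R^d$, the kernel of $\exp(-zA)$ is a constant times $z(z^2+|x-y|^2)^{-\frac{d+1}2}$.
Thus \eqref{eq:poisson} holds with $\beta=0$, and Corollary \ref{cor:calculus} gives the classical order $\alpha>\frac d2$.

This example also shows that the dyadic times in \eqref{eq:original} cannot be replaced by all positive times, a question raised in \cite[Remark 3.5]{Kr}.
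We adapt the usual proof that translations are not $R$-bounded.
Let $d=1$, $p>2$ and $\frac\pi4\le\theta<\frac\pi2$.
For $1\le k\le n=\lfloor\tan\theta\rfloor$ put $z_k=k(\cot\theta+i)$, so that $\arg z_k=\theta$ and $\Re z_k\le1$.
Fix a nonzero Schwartz function $g$ with $\hat g$ supported in $[1,2]$, and define $f_k$ by $\hat f_k(\xi)=e^{z_k\xi}\hat g(\xi)$.
Then $\exp(-z_kA)f_k=g$ and $|f_k(x)|\le C_g(1+|x+k|)^{-2}$.
The function $\sum_k|f_k|^2$ is therefore bounded uniformly in $n$ and has integral $O(n)$, so $\|(\sum_k|f_k|^2)^{1/2}\|_p=O(n^{1/p})$.
The square function of the images has norm $n^{1/2}\|g\|_p$.
Hence
\[
R\bigl(\exp(-e^{i\theta}sA):s>0\bigr)\gtrsim(\cos\theta)^{-(\frac12-\frac1p)},
\]
which exceeds every power of the logarithm as $\theta\to\frac\pi2$.

\subsection*{The Lam\'e system}
The semigroup on $L^p(\R^d;\C^{d+1})$ studied in \cite[Section 4]{Kr} is convolution with the matrix whose entries are
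\[
c_1\delta_{ab}\,\frac{z}{(|x|^2+z^2)^{\frac{d+1}2}}+c_2\,\frac{z\,v_av_b}{(|x|^2+z^2)^{\frac{d+3}2}},\qquad v=(x,z)\in\C^{d+1}.
\]
By \eqref{eq:elementary}, $|v_av_b|\le|x|^2+|z|^2\le(\cos\arg z)^{-1}\bigl||x|^2+z^2\bigr|$, so \eqref{eq:poisson} holds with $\beta=1$.
Remark \ref{rem:matrix} now yields the $R$-bound needed in \cite[Corollary 4.2]{Kr}, without a separate argument for systems.

\section{Proofs of Lemmas \ref{lem:single} and \ref{lem:max}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:single}]
(1) If $2^nr\le\rho(x,y)<2^{n+1}r$ with $n\ge1$, then
\[
K_r(x,y)\lesssim\frac{2^{-n(d+1)}}{V(r)}\lesssim\frac{2^{-n}}{V(2^{n+1}r)} .
\]
This annulus thus contributes at most a constant times $2^{-n}Mw(x)$, and we sum over $n$.

(2) Let $u=\rho(x,y)/r<2$, and let $n$ be the largest integer in $[-1,N]$ with $|1-u|<2^{-n}$.
Then $\varepsilon+|1-u^2|\ge2^{-N}+|1-u|\ge2^{-n-1}$.
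By \eqref{eq:shell}, the points $y$ with a given value of $n$ have measure $\lesssim2^{-n}V(r)$.
Therefore
\[
\int_{B(x,2r)}K_r(x,y)\,d\mu(y)\lesssim\sum_{n=-1}^N2^{n\frac{d+1}2}\,2^{-n}\lesssim\Lambda .
\]
Adding (1) with $w=1$ gives $P_r1\lesssim\Lambda$.
Since $K_r$ is symmetric, the $L^q$ bound follows from Schur's test.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
The case $q=\infty$ is contained in Lemma \ref{lem:single}(2), so let $q<\infty$.
Put
\[
m_j(y)=\sup_{s\ge2^jt}\frac1{V(s)}\int_{B(y,s)}w\,d\mu,\qquad D_j=m_{j-N}-m_j\qquad(j\in\Z).
\]
The functions $m_j$ are lower semicontinuous, and they are finite by H\"older's inequality.
They decrease in $j$ and lie between $0$ and $Mw$.
Hence $0\le D_j\le Mw$, and along each residue class modulo $N$ the $D_j$ telescope to a sum of at most $Mw$.
Consequently,
\begin{equation}\label{eq:telescope}
\sum_{j\in\Z}D_j^{\,q}\le(Mw)^{q-1}\sum_{j\in\Z}D_j\le N\,(Mw)^q .
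\end{equation}

Fix $x\in\Omega$ and $r=2^jt$.
If $y\in B(x,2r)$ and $y'\in B(y,\varepsilon r)$, then $y'\in B(x,3r)$ and $|\rho(x,y)^2-\rho(x,y')^2|\le5\varepsilon r^2$.
It follows that $K_r(x,y)\le6^{\frac{d+1}2}K_r(x,y')$.
Average this inequality over $y'\in B(y,\varepsilon r)$, multiply by $w(y)$, and integrate over $y\in B(x,2r)$.
Since $\varepsilon r=2^{j-N}t$, Tonelli's theorem gives
\begin{align*}
\int_{B(x,2r)}K_r(x,y)w(y)\,d\mu(y)
&\lesssim\int_{B(x,3r)}K_r(x,y')\Bigl(\frac1{V(\varepsilon r)}\int_{B(y',\varepsilon r)}w\,d\mu\Bigr)d\mu(y')\\
&\le\int_{B(x,3r)}K_r(x,y')\bigl(m_j(y')+D_j(y')\bigr)\,d\mu(y').
\end{align*}
For $y'\in B(x,3r)$ and $s\ge r$ we have $B(y',s)\subset B(x,4s)$, so that $m_j(y')\le4^dMw(x)$.
Using $P_r1\lesssim\Lambda$ for this term, and Lemma \ref{lem:single}(1) outside $B(x,2r)$, we obtain
\begin{equation}\label{eq:pointwise}
P_{2^jt}w\lesssim\Lambda\,Mw+P_{2^jt}D_j\qquad(j\in\Z).
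\end{equation}
Finally, by Lemma \ref{lem:single}(2) and \eqref{eq:telescope},
\[
\Bigl\|\sup_jP_{2^jt}D_j\Bigr\|_q^q\le\sum_j\|P_{2^jt}D_j\|_q^q
\lesssim\Lambda^q\sum_j\|D_j\|_q^q\le\Lambda^qN\,\|Mw\|_q^q .
\]
Together with \eqref{eq:pointwise} and the maximal theorem \eqref{eq:HL}, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CoWe} R.~R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{CrSo} A. Criado and F. Soria, \emph{Localization and dimension free estimates for maximal functions}, arXiv:1304.3392.

\bibitem{Da} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. 8 (1970), 187--190.

\bibitem{DuMc} X.~T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999), 233--265.

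\bibitem{DuOS} X.~T. Duong, E.~M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002), 443--485.

\bibitem{DuRo} X.~T. Duong and D.~W. Robinson, \emph{Semigroup kernels, Poisson bounds, and holomorphic functional calculus}, J. Funct. Anal. 142 (1996), 89--128.

\bibitem{FeSt} C. Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.

\bibitem{Ho} L. H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. 104 (1960), 93--140.

\bibitem{KrTh} C. Kriegler, \emph{Spectral multipliers, $R$-bounded homomorphisms, and analytic diffusion semigroups}, PhD thesis, Universit\"at Karlsruhe, 2009.

\bibitem{KrWave} C. Kriegler, \emph{Spectral multipliers for wave operators}, arXiv:1210.4261.

\bibitem{Kr} C. Kriegler, \emph{H\"ormander functional calculus for Poisson estimates}, arXiv:1302.6104.

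\bibitem{KrWe} C. Kriegler and L. Weis, \emph{Spectral multiplier theorems via $H^\infty$ calculus and $R$-bounds}, Math. Z. 289 (2018), 405--444; arXiv:1612.04142.

\bibitem{Mu} C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited}, I and III, arXiv:1201.3845 and arXiv:1201.3855.

\bibitem{NaTa} A. Naor and T. Tao, \emph{Random martingales and localization of maximal inequalities}, J. Funct. Anal. 259 (2010), 731--779.

\bibitem{Pa} B.~J. Park, \emph{Vector-valued estimates for shifted operators}, preprint, 2024.

\bibitem{St} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
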